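\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\title{POINTWISE SEMIGROUP GROWTH BOUNDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The resolvent norms of a non-self-adjoint operator $A$ are often more accessible than the norms of the semigroup $T_t=\rme^{At}$, and one would like to know exactly what the former reveal about the latter. The usual data are the numbers
\[
c(a)=a\sup_{b\in\R}\|(a+ib-A)^{-1}\|,
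\]
which can be read off from the pseudospectra. Davies \cite[Th.~4, Cor.~6]{D} proved that if the exponential growth rate is zero and $c(a)\geq1$ then
\begin{equation}
N(t)\geq\min\{\rme^{a(1-1/c(a))t},c(a)\},\label{davies}
\end{equation}
where $N$ is the least log-concave majorant of $\|T_t\|$. Trefethen and Embree \cite[\S15]{TE} give a companion bound for $\sup_{s\leq t}\|T_s\|$; see \cite{HB} for related bounds for delay equations. Neither result says how large the norm is at a specified time. There is a single-time bound in \cite[\S15]{TE}, but it requires a bound on $\sup_s\|T_s\|$ and its value never exceeds $1$. The difficulty is that the norm can oscillate: in \cite[Ex.~12]{D} it returns periodically to $1$. Later work has mostly concerned upper bounds, \cite{EZ,HS,RV,Ar,DFP}, and examples of what pseudospectra fail to determine, \cite{Ra}.

In this paper we remove the regularization. Two values of $c(\cdot)$ already give a lower bound on $\|T_t\|$ itself, at each time and in any Banach space, and this bound is sharp even for matrices with the Euclidean norm (Theorems~\ref{two} and \ref{twosharp}). From the whole of $c(\cdot)$ we construct an explicit function $\Lambda$ such that $\|T_t\|\geq\Lambda(t)/4$. Conversely every number greater than $\Lambda(t)$ is the norm at time $t$ of a semigroup whose data agree with $c(\cdot)$ to within a factor $5$ (Theorems~\ref{lower} and \ref{optimal}). Behind this lies a family of inequalities, Theorem~\ref{cover}, whose simplest member yields (\ref{davies}). Up to a stated tolerance they are the only constraints linking the functions $\|T_t\|$ and $c(a)$ (Theorem~\ref{converse}).

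Davies also showed that approximate resolvent data give no upper bounds, \cite[Th.~29]{D}. In the last section we find the optimal form of that theorem, and show that even exact knowledge of $c(\cdot)$ gives no upper bound beyond that of Hille and Yosida.

We believe that the theorems below are new. The classical devices in their proofs are identified as they occur. The optimality results of Section~4 concern general Banach spaces and data known up to constants. We do not determine the best bound for exact data, or the best bound obtainable from all of $c(\cdot)$ in Hilbert space.

\section{Lower Bounds}

All semigroups are strongly continuous and act on non-zero complex Banach spaces. We write $R_z=(z-A)^{-1}$ and
\[
P(a)=\sup\{\|R_z\|:\Re z\geq a\},\qquad s_0=\inf\{a:P(a)<\infty\},
\]
where $\|R_z\|=\infty$ on the spectrum. If $a>s_0$ the Phragm\'en-Lindel\"of principle allows one to take the supremum over the line $\Re z=a$, so $c(a)=aP(a)$. The corresponding function for another semigroup $S_t$ is denoted by $P_S$.

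\begin{theorem}\label{two}
Let $s_0<a<b$ and $t>0$, and put $q=P(a)/P(b)$ and $x=\rme^{(b-a)t}$. Then
\begin{equation}
\|T_t\|\geq\rme^{at}\,\frac{q-x}{q-x^{-1}}.\label{twoline}
\end{equation}
In particular
\begin{equation}
\|T_t\|\geq\rme^{at}-\rme^{bt}P(b)/P(a).\label{simple}
\end{equation}
\end{theorem}

\Proof Replacing $A$ by $t(A-b)$, we may take $t=1$, $b=0$ and $a=-\gamma<0$, so that $x=\rme^\gamma$. Put $T=T_1$ and $y=\|T\|$. There is nothing to prove unless $xy<1$, and then (\ref{twoline}) is equivalent to
\begin{equation}
P(-\gamma)\leq P(0)\,\frac{x-y}{1-xy}.\label{goal}
\end{equation}
Adding an imaginary constant to $A$ changes neither $P$ nor $y$, so it is enough to bound $\|R_{-\gamma}\|$. We use the standard identity
\[
R_z=(1-\rme^{-z}T)^{-1}\int_0^1\rme^{-zs}T_s\rmd s,\qquad\Re z\geq-\gamma.
\]
For $|\zeta|\leq x$ define
\[
u_\zeta(s)=\frac{\sinh\gamma(1-s)+\zeta\sinh\gamma s}{\sinh\gamma},\qquad
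W(\zeta)=(1-\zeta T)^{-1}\int_0^1u_\zeta(s)T_s\rmd s.
\]
Thus $u_\zeta$ solves $u''=\gamma^2u$ with $u(0)=1$ and $u(1)=\zeta$. In particular $u_x(s)=\rme^{\gamma s}$ and $W(x)=R_{-\gamma}$.

Let $\zeta=\rme^{-i\theta}$ and $\xi_k=\theta+2\pi k$ for $k\in\Z$. Two integrations by parts show that the coefficients $p_k$ of $u_\zeta$ in the orthonormal basis $\rme^{-i\xi_ks}$ of $L^2(0,1)$ are proportional to $(\gamma^2+\xi_k^2)^{-1}$. Their sum is $u_\zeta(0)=1$, so they are positive, and $W(\zeta)=\sum_kp_kR_{i\xi_k}$. Hence $\|W\|\leq P(0)$ on the unit circle, and therefore inside it. The Schwarz-Pick lemma, applied to matrix elements, gives $\|W'(y)\|\leq P(0)/(1-y^2)$.

Since $u_\zeta$ is affine in $\zeta$, we have $W(\zeta)=W(0)+\zeta(1-\zeta T)^{-1}V$ for some operator $V$. Therefore $W'(y)=(1-yT)^{-2}V$ and
\[
W(x)=W(1)+(x-1)(1-yT)^2(1-xT)^{-1}(1-T)^{-1}W'(y).
\]
For $r=1$ and $r=x$ we have
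\[
\|(1-yT)(1-rT)^{-1}\|=\|1+(r-y)T(1-rT)^{-1}\|\leq\frac{1-y^2}{1-ry}.
\]
Consequently
\[
\|R_{-\gamma}\|\leq P(0)\Big\{1+\frac{(x-1)(1+y)}{1-xy}\Big\},
\]
which proves (\ref{goal}). The bound (\ref{simple}) follows from (\ref{twoline}) if $q>x$, and is trivial otherwise.

\begin{theorem}\label{twosharp}
Let $a<b$, $t>0$ and $0<y<\rme^{at}$. There exist matrices $A$ with $\rme^{At}=yI$ for which the right side of (\ref{twoline}), computed in the Euclidean norm, is arbitrarily close to $y$.
\end{theorem}

\Proof We normalize as before, and show that (\ref{goal}) can be nearly an equality. For $\psi\in L^1(0,1)$ put
\[
h(z)=(1-y\rme^{-z})^{-1}\int_0^1\rme^{-zs}\psi(s)\rmd s.
\]
First let $\psi(s)=k(1-s)-yk(s)$, where $k(s)=\eps s^{\eps-1}$ and $0<\eps<1$. The function $\mu(\xi)=\int_0^1k(s)\rme^{-i\xi s}\rmd s$ satisfies $|\mu|\leq1$. Since $k$ decreases, $|\Im\mu|$ is at most the contribution of the first arch of the sine, so $sk(s)\leq\eps$ gives $|\Im\mu|\leq\pi\eps$. Hence
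\[
|h(i\xi)|=\frac{|\rme^{-i\xi}\bar\mu-y\mu|}{|1-y\rme^{-i\xi}|}\leq1+\frac{2\pi\eps}{1-y},
\]
while $h(-\gamma)\to(x-y)/(1-xy)$ as $\eps\to0$.

Both $h(-\gamma)$ and $\sup|h(i\xi)|$ depend continuously on $\psi\in L^1$. We may therefore replace $\psi$ by a finite sum $\sum c_j\rme^{\lambda_js}$ with $\lambda_j=\log y+2\pi ij$ and $\sum c_j=0$, since such sums are dense. Then
\[
h(z)=\sum c_j(z-\lambda_j)^{-1}=\langle(z-A_0)^{-1}u,v\rangle,
\]
where $A_0={\rm diag}(\lambda_j)$ and the vectors $u=(c_j)$ and $v=(1,\ldots,1)$ are orthogonal. Let $X$ multiply $v$ by $r$ and $u$ by $1/r$, and fix the vectors orthogonal to both. Then $A=XA_0X^{-1}$ satisfies $\rme^A=yI$. As $r\to\infty$ we have $r^{-2}\|R_z\|\to|h(z)|/(\|u\|\,\|v\|)$ uniformly for $\Re z\geq-\gamma$, and the result follows.

\medskip
The proof of (\ref{davies}) starts from $P(\alpha)\leq\int_0^\infty\rme^{-\alpha v}\|T_v\|\rmd v$. We next show that any part of this integral may be replaced by a term involving the semigroup norm at just one time. Cutting up the Laplace integral directly would cause difficulties, because sharp truncations are unbounded on $H^\infty$. Instead we use an argument in the spirit of the rising sun lemma and of Halperin's level function, \cite{Ha}.

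\begin{lemma}\label{level}
Let $f:[0,\infty)\to\R$ be continuous and integrable, let $H(v)=\int_v^\infty f$, and let $0<h<H(0)$. The function $v\mapsto\int_0^v(H-h)$ attains its maximum, and $H(x)=h$ at any maximum point $x$. Suppose that $0\leq s\leq x$, that $\rme^{-\beta v}f(v)$ is integrable, and that
\[
g(z)=\int_0^\infty\rme^{-zu}f(s+u)\rmd u
\]
satisfies $|g(z)|\leq B$ for $\Re z\geq\beta$. Put $\ell=x-s$.

(i) If $\beta\geq0$ then $|H(s)-h|\leq B\rme^{\beta\ell}$.

(ii) If $\beta<0$ then $h\leq2B\rme^{\beta\ell}$. The factor $2$ may be omitted if $s=0$.
\end{lemma}

\Proof The first statement holds because $H(0)>h>0=H(\infty)$. By maximality the mean of $H$ is at most $h$ over each interval $[x,x+r]$, and at least $h$ over each interval $[x-r,x]$. By superposition the same is true of means with a decreasing weight on $[x,\infty)$ and an increasing weight on $[s,x]$, respectively.

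(i) By taking a limit we may assume that $\beta>0$. The function $F(u)=H(s)-H(s+u)$ has Laplace transform $g(z)/z$, so Plancherel's theorem gives $2\beta\int_0^\infty F^2\rme^{-2\beta u}\rmd u\leq B^2$. Using the probability density $k(u)=2\beta\rme^{-2\beta(u-\ell)}$ on $[\ell,\infty)$ we obtain
\[
H(s)-h\leq\int_\ell^\infty kF\leq\Big(\int_\ell^\infty kF^2\Big)^{1/2}\leq B\rme^{\beta\ell}.
\]
For the other direction we may assume that $\ell>0$. On the line $\Re z=\beta$ the function
\[
G(z)=\int_0^\ell(1-u/\ell)\rme^{-zu}f(s+u)\rmd u
\]
is a Fej\'er mean of $g$, so $|G|\leq B$ there. Since $\rme^{\ell z}G(z)$ is bounded for $\Re z\leq\beta$, we deduce that $|G(0)|\leq B\rme^{\beta\ell}$. Finally $G(0)=H(s)-\ell^{-1}\int_s^xH\leq H(s)-h$.

(ii) Extend $u\mapsto H(s+u)$ to $u<0$ by the constant $H(s)$. Its two-sided Laplace transform on $\Re z=\beta$ is $-g(z)/z$. The Plancherel and Cauchy-Schwarz theorems give
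\[
B^2\geq H(s)^2+2|\beta|\int_0^\ell H(s+u)^2\rme^{-2\beta u}\rmd u\geq H(s)^2+h^2(\rme^{-2\beta\ell}-1).
\]
If $s=0$ then $h^2-H(s)^2\leq0$. In general $|H(s)|\leq B$, and $h\leq|H(s)|+B$ by (i) with $\beta=0$, so $h^2-H(s)^2\leq3B^2$. Both assertions follow.

\begin{theorem}\label{cover}
Let $I_1,\ldots,I_n$ be bounded or unbounded intervals in $[0,\infty)$, where $n\geq0$, and let $E$ be the complement of their union in $[0,\infty)$. Let $\alpha>s_0$, $a_j>s_0$ and $0\leq t_j\leq\inf I_j$. Then
\begin{equation}
P(\alpha)\leq\int_E\rme^{-\alpha v}\|T_v\|\rmd v+2\sum_{j=1}^n\|T_{t_j}\|\,P(a_j)\sup_{v\in I_j}\rme^{a_j(v-t_j)-\alpha v}.\label{covering}
\end{equation}
The factor $2$ may be omitted from those terms for which $t_j=0$.
\end{theorem}

\Proof Choose $\zeta$ with $\Re\zeta=\alpha$, a unit vector $\phi\in{\rm Dom}(A^2)$ and a unit functional $\phi^*$ such that $\langle R_\zeta\phi,\phi^*\rangle$ is positive and as close to $P(\alpha)$ as we wish. For $a>s_0$ and large $\mu$, Laplace inversion and a shift of contour give
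\[
T_v\phi=\frac1{2\pi i}\int_{\Re z=a}\rme^{zv}(\mu-z)^{-2}R_z(\mu-A)^2\phi\rmd z.
\]
Thus $\|T_v\phi\|=O(\rme^{av})$ for every $a>s_0$, a fact due to Slemrod \cite{Sl}, and $R_z\phi$ is the Laplace transform of $T_v\phi$ whenever $\Re z>s_0$.

Let $f$ be the real part of $f_1(v)=\rme^{-\zeta v}\langle T_v\phi,\phi^*\rangle$, so that $H(0)=\langle R_\zeta\phi,\phi^*\rangle$. The Laplace transform of $f_1(s+\cdot)$ is $g_1(z)=\rme^{-\zeta s}\langle T_sR_{\zeta+z}\phi,\phi^*\rangle$, and that of $f(s+\cdot)$ is $\frac12\{g_1(z)+\overline{g_1(\bar z)}\}$. Lemma~\ref{level} therefore applies with
\[
s=t_j,\qquad\beta=a_j-\alpha,\qquad B=\rme^{-\alpha t_j}\|T_{t_j}\|P(a_j).
\]
Choose a maximum point $x(h)$ for each $h\in(0,H(0))$. By the lemma, the levels $h$ with $x(h)\in I_j$ lie in an interval of length
\[
2B\sup_{v\in I_j}\rme^{\beta(v-t_j)},
\]
which is the $j$th term of (\ref{covering}). If $t_j=0$ half of this length suffices, by (ii), or by (i) and $h<H(0)$. All the other levels lie in $H(E)$, whose measure is at most $\int_E|f|$. These sets cover $(0,H(0))$, and adding their measures completes the proof.

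\section{The Bound at a Given Time}

From now on we suppose that $s_0>-\infty$, as is the case if $A$ has any spectrum, and subtract a constant from $A$ to make $s_0=0$. In Hilbert space this is the normalization of \cite{D}. We call $Q:(0,\infty)\to(0,\infty)$ \emph{admissible} if $1/Q$ is non-decreasing, is Lipschitz with constant $1$, and tends to $0$ at $0$. This implies that $Q(a)\geq1/a$. The Neumann series shows that $P$ is admissible, \cite[Rem.~1.3]{HS}. Moreover $aP(a)$ is bounded for large $a$, and $\log P$ is convex by the three lines theorem.

As in \cite{D} and \cite{HS}, we pass to a Legendre transform. For $t>0$ put
\[
U(t)=\min_{a>0}\rme^{at}P(a),\qquad\nu(t)=\log U(t).
\]
Then $\nu$ is concave and strictly increasing, and a minimizer $a(t)$ is the slope of a supporting line of $\nu$ at $t$. We also have
\begin{equation}
P(a)=\max_{t>0}\rme^{-at}U(t),\qquad\rme t\leq U(t)\leq\rme P(1/t).\label{dual}
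\end{equation}
In particular $U(t)/t$ is bounded above and away from zero on bounded intervals.

Let $d(t,\sigma)$ be the greatest amount by which $\nu$ exceeds its chord over $[t,t+\sigma]$. This is a continuous, non-decreasing function of $\sigma$, and it tends to $0$ with $\sigma$. We define
\begin{eqnarray*}
w(t)&=&\max\{\sigma\in(0,t]:d(t,\sigma)\leq\log4\},\\
\lambda(t)&=&U(t+w(t))/U(w(t)),\\
\Lambda(t)&=&\sup\{\lambda(kt)^{1/k}:k=1,2,\ldots\}.
\end{eqnarray*}
One may regard $w(t)$ as the length of the shortest time interval starting at $t$ which the data can resolve. We shall use the fact that $U(t+\sigma)/U(\sigma)$ is a non-increasing function of $\sigma$, by concavity.

\begin{theorem}\label{lower}
For all $t>0$ one has
\[
\|T_t\|\geq\Lambda(t)/4.
\]
If $w(t)<t$ then also $\|T_t\|\geq\lambda(t)$.
\end{theorem}

\Proof Suppose that $\sigma=w(t)<t$, so that $d(t,\sigma)=\log4$. Let $\alpha$ be the slope of the chord, and put
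\[
L=\rme^{-\alpha t}U(t)=\rme^{-\alpha(t+\sigma)}U(t+\sigma).
\]
Then $P(\alpha)=4L$ by (\ref{dual}), and $a(\sigma)\geq a(t)\geq\alpha\geq a(t+\sigma)$. We apply Theorem~\ref{cover} to the intervals $[0,t]$, $[t,t+\sigma]$ and $[t+\sigma,\infty)$, taking $(t_j,a_j)$ to be $(0,a(t))$, $(t,a(\sigma))$ and $(0,a(t+\sigma))$ respectively. The result is
\[
4L\leq L+2\|T_t\|L/\lambda(t)+L,
\]
so $\|T_t\|\geq\lambda(t)$.

If $w(t)=t$, put $b=a(t)$ and choose $a\in(0,b)$ with $\rme^{at}P(a)=2U(t)$. Then (\ref{simple}) gives $\|T_t\|\geq\rme^{at}/2$, whence
\[
U(2t)\leq\rme^{2at}P(a)\leq4\|T_t\|U(t).
\]
Thus $\|T_t\|\geq\lambda(t)/4$ in both cases. We finally use $\|T_t\|^k\geq\|T_{kt}\|$.

\medskip
The theorem can be used with inexact data. If one only knows that $Q/\kappa\leq P\leq Q$, one computes $\Lambda$ from $Q$ with $\log(4\kappa)$ in place of $\log4$. This can only increase $w$, and the conclusion becomes $\|T_t\|\geq\Lambda(t)/(4\kappa)$.

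\begin{corollary}\label{tauber}
Suppose that $\nu$ is regularly varying at infinity with index $\gamma>0$. Then
\[
\log\|T_t\|\geq(1-o(1))\,\nu(t)
\]
as $t\to\infty$. In a Hilbert space $\log\|T_t\|\sim\nu(t)$.
\end{corollary}

\Proof Concavity forces $\gamma\leq1$. If $\gamma=1$ then $\log\lambda(t)\geq\nu(2t)-\nu(t)\sim\nu(t)$. If $\gamma<1$ and $0<\eps<1$ then
\[
d(t,\eps t)\geq\nu(t+\eps t/2)-\tfrac12\nu(t)-\tfrac12\nu(t+\eps t)\to\infty
\]
by the strict concavity of $s^\gamma$. For large $t$ we therefore have $w(t)\leq\eps t$ and
\[
\log\lambda(t)\geq\nu(t)-\nu(\eps t)\sim(1-\eps^\gamma)\nu(t).
\]
This proves the lower bound. In a Hilbert space Helffer and Sj\"ostrand \cite[Th.~1.5]{HS} show that
\[
\|T_t\|\leq\rme^{at}P(a)\Big/\int_0^{t/2}m(s)^{-2}\rme^{2as}\rmd s
\]
for any continuous majorant $m(s)$ of $\|T_s\|$. Hence $\|T_t\|\leq CU(t)$ for $t\geq1$.

\begin{example}
Suppose that $\log c(a)\sim1/(4a)$ as $a\to0$. Then $\nu(t)\sim\sqrt t$, so
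\[
\|T_t\|\geq\exp\{(1-o(1))\sqrt t\,\}
\]
with no exceptional times, and in Hilbert space this is the true rate. Optimizing (\ref{davies}) over $a$ gives $N(t)\geq\exp\{(\frac12-o(1))\sqrt t\,\}$. The factor $\frac12$ could be removed within the method of \cite{D}, but the conclusion would still concern $N(t)$.
\end{example}

\section{Semigroups with Prescribed Norms}

By a \emph{weight} we mean a lower semicontinuous, locally bounded function $m:[0,\infty)\to[1,\infty)$ such that $m(0)=1$ and $m(s+t)\leq m(s)m(t)$. If $s_0=0$ then $\|T_t\|$ is a weight. For $\Re z>0$ we write
\[
K_zf(s)=\int_0^\infty\rme^{-zu}f(s+u)\rmd u.
\]

\begin{lemma}\label{model}
Let $m$ be a weight and let $Q$ be admissible. There exists a semigroup $S_t$ such that $\|S_t\|=m(t)$ for all $t\geq0$ and $P_S(a)\leq4Q(a)$ for all $a>0$. Moreover $P_S(\alpha)\geq K_\alpha\psi(0)$ for every $\alpha>0$ and every compactly supported measurable $\psi$ such that
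\begin{equation}
0\leq\psi\leq m\mbox{ a.e.},\qquad K_a\psi(s)\leq m(s)Q(a)\mbox{ for all $s\geq0$, $a>0$.}\label{test}
\end{equation}
\end{lemma}

\Proof We complete $C_0[0,\infty)$ with respect to the norm
\[
\|f\|=\sup_{s\geq0}\frac1{m(s)}\max\Big\{|f(s)|,\ \sup_{a>0}\frac{K_a|f|(s)}{Q(a)}\Big\},
\]
which satisfies $|f(0)|\leq\|f\|\leq\|f\|_\infty$. The translations $S_tf=f(\cdot+t)$ satisfy $\|S_t\|\leq m(t)$, so they extend to a strongly continuous semigroup.

If $0<a\leq b$ and $a_*=a-1/(2Q(a))$, admissibility gives $a_*>0$, $Q(a_*)\leq2Q(a)$ and $b-a_*\geq1/(2Q(b))$. Hence
\[
K_bK_a|f|=K_aK_b|f|\leq(b-a_*)^{-1}K_{a_*}|f|\leq4Q(a)Q(b)\|f\|\,m.
\]
It follows that $\|K_z\|\leq4Q(\Re z)$. The extension of $K_z$ commutes with $S_t$, and equals the Laplace transform of $S_t$ on a dense subspace. It is therefore the resolvent of the generator, and $P_S\leq4Q$.

Given $t,\eps>0$, choose $\delta\in(0,t)$ such that $m(s)\geq m(t)/(1+\eps)$ for $|s-t|\leq\delta$. Let $f$ be continuous, with $0\leq f\leq1$, $f(t)=1$ and support in $[t-\eta,t+\eta]$, where $\eta<\delta/2$. If $s<t-\delta$ then
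\[
K_af(s)/Q(a)\leq2\eta a\rme^{-a\delta/2}\leq2\eta/\delta.
\]
So $\|f\|\leq(1+\eps)/m(t)$ for small $\eta$, while $\|S_tf\|\geq1$. Thus $\|S_t\|=m(t)$.

Now let $\psi$ satisfy (\ref{test}). The weight $m$ is an increasing limit of non-negative continuous functions of compact support. By monotone convergence we may assume that $\psi\leq g\leq m$ for one such function $g$. Given $\eps>0$, choose $a_0\geq1$ such that $aK_ag\leq g+\eps$ for $a\geq a_0$. Then choose a continuous $f$ with $0\leq f\leq g$ and $\|f-\psi\|_1\leq\eps/a_0$. We have $K_af\leq(m+\eps)/a$ if $a\geq a_0$, and $K_af\leq mQ(a)+\eps/a$ if $a\leq a_0$. Hence $\|f\|\leq1+\eps$, while $\|K_\alpha f\|\geq K_\alpha f(0)\geq K_\alpha\psi(0)-\eps$.

\begin{theorem}\label{optimal}
Let $T_s$ be any semigroup with $s_0=0$, let $t>0$ and let $y>\Lambda(t)$. There exists a semigroup $S_s$ such that $\|S_t\|=y$ and
\[
P(a)/5\leq P_S(a)\leq4P(a)
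\]
for all $a>0$.
\end{theorem}

\Proof Since $\lambda(t)<y$ and $w(t)\leq t$, there exists $\sigma\in(0,t)$ such that $U(t+u)\leq yU(u)$ for all $u\geq\sigma$. Put $\sigma_k=\min\{\sigma,w(kt)\}$ and
\[
G=(0,\infty)\setminus\bigcup_{k\geq1}(kt,kt+\sigma_k).
\]
The components of $G$ are $(0,t]$ and closed intervals of length at least $t-\sigma$. We claim that
\begin{equation}
U(v)\leq y^kU(v-kt)\qquad\mbox{if $v\in G$ and $0\leq kt<v$.}\label{good}
\end{equation}
Indeed, let $k\geq1$. Either $v-kt\geq\sigma$, and we iterate the defining property of $\sigma$, or $v-kt\geq w(kt)$, and we use $\lambda(kt)\leq y^k$.

Fix $\alpha>0$. The constants $C,C',\theta,M$ below do not depend on $\alpha$. The function $\phi(v)=\rme^{-\alpha v}U(v)$ has maximum $P(\alpha)$. On each deleted interval $\log\phi$ exceeds its chord by at most $\log4$, so there exists $\tau\in G$ with $\phi(\tau)\geq P(\alpha)/4$.

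Put $\tau'=\min\{\tau,t\}$. Concavity and (\ref{dual}) give
\[
0\leq\nu'(v)\leq4\{\nu(\tau'/2)-\nu(\tau'/4)\}/\tau'\leq C/\tau'
\]
for almost all $v\geq\tau'/2$. The inequality $\phi(\tau)\geq\phi(\tau-\tau'/2)/4$ then gives $\alpha\leq C'/\tau'$. Hence, for a small enough $\theta>0$, there is an interval $J\subseteq G$ of length $\theta\tau'$ which contains $\tau$ and on which $\phi\geq P(\alpha)/5$. If $\tau\leq t$ we take $J=[(1-\theta)\tau,\tau]$.

Let $\psi$ equal $U/|J|$ on $J$ and zero elsewhere. Then $K_\alpha\psi(0)\geq P(\alpha)/5$. For every integer $k\geq0$, (\ref{good}) and (\ref{dual}) imply that
\[
K_a\psi(kt)\leq y^kP(a),\qquad\psi\leq My^k\ \mbox{ on }(kt,(k+1)t],
\]
where $M=\theta^{-1}\sup_{0<v\leq t}U(v)/v$. If $kt<s<(k+1)t$ it follows that
\[
K_a\psi(s)\leq My^k/a+K_a\psi((k+1)t)\leq(M+y)y^kP(a).
\]
Define $m(s)=y^{s/t}$ if $s/t$ is an integer, and $m(s)=(M+y)y^{s/t}$ otherwise. Since $y>1$ this is a weight. It does not depend on $\alpha$, and (\ref{test}) holds with $Q=P$. Lemma~\ref{model} now provides the semigroup.

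\begin{example}
Suppose that $P(a/2)\leq CP(a)$ for all $a>0$, as happens if $c(a)$ is comparable with a negative power of $a$ near $0$. Then $U(2t)\leq CU(t)$, so $t\nu'(t)$ is bounded. Hence $w(t)/t$ is bounded away from zero and $\Lambda$ is bounded. By Theorem~\ref{optimal} such data, known to within a factor $5$, imply no unbounded lower bound on $\|T_t\|$, even when (\ref{davies}) forces $N(t)\to\infty$.
\end{example}

We next prescribe the norm at all times simultaneously. The test functions are produced as in the one-dimensional case of Frostman's lemma.

\begin{theorem}\label{converse}
Let $m$ be a weight and let $Q$ be admissible. Suppose that all of the inequalities (\ref{covering}), for $\alpha,a_j>0$, hold with $m(\cdot)$ and $Q$ in place of $\|T_\cdot\|$ and $P$. Then there exists a semigroup such that $\|S_t\|=m(t)$ for all $t\geq0$ and
\[
\tfrac12Q(a)\leq P_S(a)\leq8\theta^{-1}Q((1-\theta)a)
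\]
for all $a>0$ and $0<\theta<1$.
\end{theorem}

\Proof The function $Q^*(a)=\inf_\theta2\theta^{-1}Q((1-\theta)a)$ is admissible, and $Q^*\geq2Q$. By Lemma~\ref{model} it suffices to find, for each $\alpha>0$, a function $\psi$ of compact support which satisfies (\ref{test}) for $Q^*$ and has $K_\alpha\psi(0)=Q(\alpha)/2$.

For an interval $I$ put
\[
C(I)=\inf\Big\{2m(s)Q(a)\sup_{v\in I}\rme^{a(v-s)-\alpha v}:a>0,\ 0\leq s\leq\inf I\Big\}.
\]
Let $F(x)$ be the infimum of $\int_E\rme^{-\alpha v}m(v)\rmd v+\sum_jC(I_j)$ over all finite families of intervals, where $E=[0,x]\setminus\bigcup I_j$. Then $F(0)=0$ and
\[
0\leq F(q)-F(p)\leq\min\Big\{\int_p^q\rme^{-\alpha v}m(v)\rmd v,\ C([p,q])\Big\}
\]
for $p<q$, so $F$ is locally Lipschitz. The hypothesis gives $Q(\alpha)\leq F(x)+C([x,\infty))$. Taking $s=0$ and $a<\alpha$ shows that the last term tends to $0$ as $x\to\infty$. Hence there exists $x$ such that
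\[
F(x)=Q(\alpha)/2\leq C([x,\infty)).
\]
Put $\psi(v)=\rme^{\alpha v}F'(v)$ on $[0,x]$, and $\psi=0$ elsewhere. Then $0\leq\psi\leq m$ a.e.\ and $K_\alpha\psi(0)=Q(\alpha)/2$.

It remains to bound $K_a\psi(s)$ for $s\leq x$. If $a\leq\alpha$ then
\[
K_a\psi(s)\leq\rme^{as+(\alpha-a)x}C([x,\infty))\leq2m(s)Q(a).
\]
If $a>\alpha$, put $b=\max\{\alpha,(1-\theta)a\}$. Since $F(s+u)-F(s)\leq2m(s)Q(b)\rme^{bu-\alpha(s+u)}$, we have
\begin{eqnarray*}
K_a\psi(s)&\leq&\rme^{\alpha s}(a-\alpha)\int_0^\infty\rme^{-(a-\alpha)u}\{F(s+u)-F(s)\}\rmd u\\
&\leq&2m(s)Q(b)\,\frac{a-\alpha}{a-b}\\
&\leq&2m(s)\theta^{-1}Q((1-\theta)a).
\end{eqnarray*}
In both cases $K_a\psi(s)\leq m(s)Q^*(a)$, as required.

\medskip
If $Q(a/2)\leq CQ(a)$ the conclusion gives $Q/2\leq P_S\leq16CQ$. We do not know whether the shift from $a$ to $(1-\theta)a$ can be avoided for general $Q$. No such shift occurs in Theorem~\ref{optimal}.

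\section{Absence of Upper Bounds}

Let $\rho\in[0,\infty]$ be the infimum of the $\omega$ for which $\|T_t\|\leq\rme^{\omega t}$ for all $t\geq0$. The function $r(a)=a-1/P(a)$ is non-negative and non-decreasing, and the Hille-Yosida theorem shows that it converges to $\rho$ as $a\to\infty$. Thus the data imply that $\|T_t\|\leq\rme^{\rho t}$. To see that they imply no better upper bound, we use the familiar device of renorming by a supremum over products of resolvents.

In this section $K_z$ acts on functions on $\R$. For $\Re z<0$ we put $K_zf(s)=-\int_0^\infty\rme^{zu}f(s-u)\rmd u$, so that $K_z$ is the resolvent of ${\rm d}/{\rm d}s$ in both half-planes.

\begin{lemma}\label{words}
Let $r$ be any function on $(0,\infty)$ such that $0\leq r(a)<a$ and $r(a)\to\rho\leq\infty$ as $a\to\infty$. Let $m$ be a weight, with $m(t)\leq\rme^{\rho t}$ if $\rho$ is finite. For $f\in C_0(\R)$ put
\[
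p(f)=\sup_{W}\,\sup_{s\geq0}|Wf(s)|/m(s),
\]
where $W$ runs over the identity and all finite products of operators $(a-r(a))K_z$ with $a=\Re z>0$. For all $t,\eps>0$ there exists $f\in C_c^\infty(\R)$ such that $f(t)=1$ and $p(f)\leq(1+\eps)/m(t)$. If $m$ is non-decreasing, the same holds when all $z\notin i\R$ are allowed, with $a=|\Re z|$.
\end{lemma}

\Proof Choose $\delta\in(0,t)$ such that $m(s)\geq m(t)/(1+\eps)$ for $|s-t|\leq\delta$. Choose $a_0$ so large that $\rho'=\inf_{a\geq a_0}r(a)$ satisfies $m(u)\leq(1+\eps/2)\rme^{\rho'u}$ for $\delta\leq u\leq t$. Let $f$ be smooth, with $0\leq f\leq1$, $f(t)=1$ and support in $[t-\eta,t+\eta]$, where $\eta<\delta$. If the factors of $W$ have parameters $a_j$ then
\[
|Wf(s)|\leq{\bf E}\Big[\rme^{-\sum r(a_j)X_j}f\big(s+\textstyle\sum\pm X_j\big)\Big]\leq1.
\]
Here the $X_j$ are independent exponential variables with rates $a_j-r(a_j)$, and the signs are those of $\Re z_j$.

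If $s\geq t-\delta$ then either $Wf(s)=0$ or $m(s)\geq m(t)/(1+\eps)$. Now let $s<t-\delta$. If some $a_j<a_0$, the density of $\sum\pm X_j$ is at most $a_0$, so $|Wf(s)|\leq2\eta a_0$. Otherwise
\[
|Wf(s)|\leq\rme^{-\rho'(t-s-\eta)}\leq\frac{(1+\eps/2)\rme^{\rho'\eta}}{m(t-s)}\leq(1+\eps/2)\rme^{\rho'\eta}\,\frac{m(s)}{m(t)}.
\]
The lemma follows by taking $\eta$ small enough.

\medskip
Writing $S_tf=f(\cdot+t)$, we see from the definition of $p$ that
\begin{equation}
|f(0)|\leq p(f)\leq\|f\|_\infty,\quad p(S_tf)\leq m(t)p(f),\quad p(K_zf)\leq\frac{p(f)}{a-r(a)}\label{pfacts}
\end{equation}
for $t\geq0$ and for all of the allowed $z$.

\begin{theorem}\label{upper}
Let $T_t$ be a semigroup with $s_0=0$. Let $m$ be any weight such that $m(t)\geq\|T_t\|$ for all $t$, with $m(t)\leq\rme^{\rho t}$ if $\rho$ is finite. There exists a semigroup whose norm is exactly $m(t)$ for all $t\geq0$, and which has exactly the same function $c(\cdot)$ as $T_t$.
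\end{theorem}

\Proof Take $r(a)=a-1/P(a)$ in the one-sided form of Lemma~\ref{words}. Then $p$ defines a norm on $C_0[0,\infty)$. As in Lemma~\ref{model}, (\ref{pfacts}) shows that $S_t$ extends to a semigroup on the completion, with resolvent $K_z$ and $P_S\leq P$. Lemma~\ref{words} gives $\|S_t\|=m(t)$. The direct sum $T_t\oplus S_t$, with the maximum norm, has the required properties.

\medskip
The choice $r(a)=\eps a/(1+\eps)$ in our last theorem gives \cite[Th.~29]{D}.

\begin{theorem}\label{fragile}
Let $0\leq r(a)<a$ for all $a>0$. The following are equivalent.

(i) $r(a)\to\infty$ as $a\to\infty$.

(ii) There is a closed, densely defined operator on a reflexive Banach space which does not generate a semigroup, although its spectrum lies in $i\R$ and
\[
\|R_z\|\leq\{|\Re z|-r(|\Re z|)\}^{-1}\qquad\mbox{for all }z\notin i\R.
\]
\end{theorem}

\Proof Suppose that $r\leq\omega$ along a sequence tending to infinity. The resolvent bound and the Neumann series then give $\|R_a\|\leq1/(a-\omega)$ for all $a>\omega$, so the operator is a generator by the Hille-Yosida theorem. Thus (ii) implies (i).

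Assume (i). Let $p_n$ be given by the two-sided form of Lemma~\ref{words} with $m(t)=\rme^{nt}$. Let ${\cal B}_n$ be the Sobolev space $H^1(\R)$ with the equivalent norm $\max\{p_n(f),\delta_n\|f\|_{H^1}\}$. By (\ref{pfacts}) the generator $A_n$ of the translations on ${\cal B}_n$ satisfies the required resolvent bound. By Lemma~\ref{words} we have $\|\rme^{A_n}\|\geq\rme^n/2$ if $\delta_n>0$ is small enough.

The $l^2$ sum of the spaces ${\cal B}_n$ is reflexive. The operator $\bigoplus A_n$ is closed and densely defined, and satisfies the same resolvent bound. A semigroup generated by it would equal $\rme^{A_nt}$ on each summand, and so would be unbounded at $t=1$.

\begin{example}
Davies conjectured that for $r(a)=\eps a/(1+\eps)$ there is an example in Hilbert space. This follows by applying his interpolation argument to power weights of the kind used by Eisner and Zwart, \cite{EZ}. The operators $|\Re z|K_z$ are contractions on $L^2(\R)$. They are dominated by twice the Hardy-Littlewood maximal operator, which is bounded on $L^2(\R,|s|^{1/2}\rmd s)$, \cite{Mu}. By interpolation with change of measure, \cite{SW}, their norms on $L^2(\R,|s|^\gamma\rmd s)$ are at most $C^{2\gamma}$ for $0<\gamma<1/2$, and this is less than $1+\eps$ for small $\gamma$. On this space $K_z$ is the resolvent of ${\rm d}/{\rm d}s$ with its maximal domain. A semigroup with this generator would act on $C_c^\infty(\R)$ by translation, but translations are unbounded because $|s-t|^\gamma/|s|^\gamma$ is.
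\end{example}

\begin{thebibliography}{99}
\bibitem{Ar} L. Arnold, Polynomial gaps below linear growth for Kreiss bounded semigroups and operators, arXiv:2608.13397.
\bibitem{D} E. B. Davies, Semigroup growth bounds, J. Operator Theory 53 (2005) 225--249. Statement numbers refer to arXiv:math/0302144.
\bibitem{DFP} F. Dell'Oro, A. Farina and V. Pata, Unified growth rates for operator semigroups under generalized Kreiss conditions, arXiv:2608.16217.
\bibitem{EZ} T. Eisner and H. Zwart, Continuous-time Kreiss resolvent condition on infinite-dimensional spaces, Math. Comp. 75 (2006) 1971--1985.
\bibitem{Ha} I. Halperin, Function spaces, Canad. J. Math. 5 (1953) 273--288.
\bibitem{HS} B. Helffer and J. Sj\"ostrand, From resolvent bounds to semigroup bounds, arXiv:1001.4171.
\bibitem{HB} A. Hood and D. Bindel, Pseudospectral bounds on transient growth for higher order and constant delay differential equations, arXiv:1611.05130.
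\bibitem{Mu} B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, Trans. Amer. Math. Soc. 165 (1972) 207--226.
\bibitem{Ra} T. Ransford, On pseudospectra and power growth, SIAM J. Matrix Anal. Appl. 29 (2007) 699--711.
\bibitem{RV} J. Rozendaal and M. Veraar, Sharp growth rates for semigroups using resolvent bounds, arXiv:1712.00692.
\bibitem{Sl} M. Slemrod, Asymptotic behavior of $C_0$ semi-groups as determined by the spectrum of the generator, Indiana Univ. Math. J. 25 (1976) 783--792.
\bibitem{SW} E. M. Stein and G. Weiss, Interpolation of operators with change of measures, Trans. Amer. Math. Soc. 87 (1958) 159--172.
\bibitem{TE} L. N. Trefethen and M. Embree, Spectra and Pseudospectra, Princeton Univ. Press, 2005.
\end{thebibliography}

\end{document}
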